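\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thrm}[defn]{Theorem}
\newtheorem{question}[defn]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\title{Graded Ehrhart Theory of Zonotopes Without Unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner and Rhoades conjectured that the graded Ehrhart series of every lattice polytope is a rational function. Crowley and Partida proved this for unimodular zonotopes, together with a companion conjecture on the harmonic algebra. We show that their unimodularity hypothesis can be dropped exactly when the dimension is at most two. In the plane, the harmonic algebra of every lattice zonotope is finitely generated and Cohen--Macaulay. In each dimension $d\geq 3$, we construct a lattice zonotope whose graded Ehrhart series is not rational, or even $D$-finite. We also construct a lattice hexagon with this property. The rationality conjecture is therefore false in every dimension $d\geq 2$.
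\end{abstract}

\maketitle

\section{Introduction}

This paper determines the dimensions in which the graded Ehrhart series of lattice zonotopes, and of lattice polytopes, are always rational. Reiner and Rhoades \cite{RR} use orbit harmonics to refine the numbers of lattice points and interior lattice points of a dilate $mP$ to polynomials $i_P(m;q)$ and $\widetilde{i_P}(m;q)$. The generating functions
\[E_P(t,q)=\sum_{m\geq0}i_P(m;q)t^m\quad\text{and}\quad \widetilde{E_P}(t,q)=\sum_{m\geq1}\widetilde{i_P}(m;q)t^m\]
are the Hilbert series of the \emph{harmonic algebra} $\HH_P$ and of its \emph{interior ideal} $\widetilde{\HH_P}$. For a $d$-dimensional lattice polytope $P$, they make two conjectures.
\begin{itemize}
\item \cite[Conjecture 1.1]{RR}: Both series are rational, with numerators in $\Z[t,q]$ over a common denominator $\prod_i(1-q^{a_i}t^{b_i})$, and $q^d\widetilde{E_P}(t,q)=(-1)^{d+1}E_P(t^{-1},q^{-1})$. A further clause concerns only simplices.
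\item \cite[Conjecture 5.5]{RR}: The algebra $\HH_P$ is finitely generated and Cohen--Macaulay, and its canonical module is a shift of $\widetilde{\HH_P}$.
\end{itemize}

Crowley and Partida \cite[Theorems 1.3 and 1.5]{CP} prove both conjectures for unimodular zonotopes and ask what happens for other zonotopes. Libman and Miller \cite{LM} prove rationality and reciprocity for hypersimplices. Konoike, Miyashita and Tani \cite{KMT} prove the second conjecture for type $A$ alcoved polytopes, and Miyashita \cite{Miy} shows that its last assertion always follows from the first two. In the other direction, Cavey \cite{Cav} finds lattice triangles whose harmonic algebras are not finitely generated. His work leaves the rationality conjecture open. Our main result is the following.

\begin{thrm}\label{thm:main}
Let $d$ be a positive integer.
\begin{enumerate}
\item If $d\leq2$, then both conjectures hold for every $d$-dimensional lattice zonotope.
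\item If $d\geq3$, then $E_Z(t,q)$ is not rational for some $d$-dimensional lattice zonotope $Z$.
\item If $d\geq2$, then $E_P(t,q)$ is not rational for some $d$-dimensional lattice polytope $P$.
\end{enumerate}
\end{thrm}

All three ranges are optimal. The precise statements follow. Section \ref{sec:example} works through an example and Section \ref{sec:background} collects the results that we quote. We prove our key inequality in Section \ref{sec:ineq}, apply it in Section \ref{sec:irrational}, and treat planar zonotopes in Section \ref{sec:planar}. Section \ref{sec:questions} lists open questions.

\subsection{Enumerative Results}

Our obstruction to rationality is the growth rate
\[\mu(P)=\lim_{m\to\infty}\frac{\deg_q i_P(m;q)}{m}.\]
Call a series in $\Z[q][[t]]$ \emph{$D$-finite} if it satisfies a nonzero linear differential equation in $t$ with coefficients in $\Q[t,q]$. Rational and algebraic series are $D$-finite.

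\begin{thrm}\label{thm:hexagon}
Let $P$ be the hexagon with vertices
\[(-1,-1),\quad(2,-3),\quad(6,-1),\quad(5,2),\quad(-1,6),\quad(-3,5).\]
Then $\mu(P)=(63-\sqrt{21})/6$. Neither $E_P(t,q)$ nor $\widetilde{E_P}(t,q)$ is $D$-finite.
\end{thrm}

Our zonotopes are easiest to write in the lattice
\[M=\{v\in\Z^3: v_1+v_2+v_3\text{ is even}\}.\]
Choosing a basis of $M$ turns them into zonotopes with vertices in $\Z^3$.

\begin{thrm}\label{thm:zonotope}
For an integer $N\geq12800$, let $Z_N$ be the Minkowski sum of the segments $[-v,v]$, where $v$ runs over the eight vectors
\begin{gather*}
14(2,0,-1),\qquad N(8,3,\pm7),\qquad N(5,-6,\pm7),\\
(3N^2+1)(5,1,0),\qquad 3N^2(4,-2,0),\qquad (3N^2+2)(1,3,0).
\end{gather*}
With respect to the lattice $M$, we have $\mu(Z_N)=42N^2+56N+49-\sqrt{21}$. Neither $E_{Z_N}(t,q)$ nor $\widetilde{E_{Z_N}}(t,q)$ is $D$-finite.
\end{thrm}

By Cavey's description of $\HH_P$, the number $\mu(P)$ is a pseudoeffective threshold on the blowup of a toric variety at the identity of its torus. Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} use elliptic curves to show that blown-up toric surfaces can have non-polyhedral effective cones. We need something different, namely a rational line that leaves the cone at an irrational point. The idea of obtaining irrational growth rates from a round cone of divisors goes back to Cutkosky \cite{Cut}. Irrational Seshadri constants have recently been found on blowups of the plane at very general points \cite{LU}. We do not use those results, and our irrationality comes from one explicit rational surface.

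\subsection{Algebraic Results}

The hexagon above is not centrally symmetric, and no planar counterexample can be.

\begin{thrm}\label{thm:planar}
Let $Z$ be a two-dimensional lattice zonotope, that is, a centrally symmetric lattice polygon. Then $\HH_Z$ is finitely generated and Cohen--Macaulay, and its canonical module is $\widetilde{\HH_Z}$ with $q$-degrees raised by two. The series $E_Z$ and $\widetilde{E_Z}$ are rational of the conjectured form, and $q^2\widetilde{E_Z}(t,q)=-E_Z(t^{-1},q^{-1})$.
\end{thrm}

The proof in \cite{CP} uses arrangement Schubert varieties. Ours uses the quotient of the blown-up toric surface by the central symmetry, which turns out to be of Fano type.

\section{Illustration of results}\label{sec:example}

We keep the following three polygons throughout the paper:
\begin{gather*}
\Delta=\operatorname{conv}\{(1,0),(3,1),(0,3)\},\qquad H=\Delta+(-\Delta),\\
U=\operatorname{conv}\{\pm(1,0),\pm(0,1),\pm(1,-1)\}.
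\end{gather*}
The hexagon of Theorem \ref{thm:hexagon} is $P=\Delta+H$. The polygon $\frac73U$ is inscribed in $H$.

\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw[thick,fill=black!12] (-9,-1.5)--(-7,-0.5)--(-10,1.5)--cycle;
\foreach \x in {-10,...,-7} \foreach \y in {-1.5,-0.5,0.5,1.5} \fill (\x,\y) circle (1.6pt);
\node at (-8.5,-3.8) {$\Delta$};
\draw[thick] (2,1)--(-1,3)--(-3,2)--(-2,-1)--(1,-3)--(3,-2)--cycle;
\draw[fill=black!12] (2.333,0)--(0,2.333)--(-2.333,2.333)--(-2.333,0)--(0,-2.333)--(2.333,-2.333)--cycle;
\foreach \x in {-3,...,3} \foreach \y in {-3,...,3} \fill (\x,\y) circle (1.6pt);
\node at (0,-3.8) {$\frac73U\subseteq H$};
\end{tikzpicture}
\end{center}

The degree of $i_P(m;q)$ is the largest order of vanishing at $(1,1)$ of a nonzero Laurent polynomial supported on $mP$ (Theorem \ref{thm:cavey}). Let us find it for $m=9$. Vanishing to order $k$ imposes $\binom{k+1}2$ linear conditions and $9P$ has $3727$ lattice points, so a dimension count gives order $85$.

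We can do better by using the inclusion
\[9P=(9\Delta+3H)+6H\supseteq(9\Delta+3H)+14U.\]
The polygon $9\Delta+3H$ has $1063>\binom{46}2$ lattice points, so it supports a polynomial of order at least $45$. The polygon $U$ supports $(x-1)(y-1)(x-y)/(xy)$, which has order $3$. Multiplying, we reach order $45+14\cdot3=87$. Theorem \ref{thm:hexagon} bounds the order by $9\mu(P)=87.62\ldots$, so $\deg_q i_P(9;q)=87$.

This construction splits $H$ in the proportion $\frac13:\frac23$. Asymptotically, the best proportion is $r_0:1-r_0$, where
\[r_0=\frac{\sqrt{21}-3}{6}=0.2637\ldots,\]
and it gives $\mu(P)\geq10-r_0$. The main work is to show that no other construction does better.

\section{Background}\label{sec:background}

We work over $\CC$. Finite generation and the Cohen--Macaulay property descend to the real form of $\HH_P$ used in \cite{RR}.

\subsection{Graded Ehrhart theory and orders of vanishing}

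For a finite set $\mathcal Z\subseteq\CC^d$, let $\gr I(\mathcal Z)$ be the ideal of top-degree forms of polynomials vanishing on $\mathcal Z$. The polynomials $i_P(m;q)$ and $\widetilde{i_P}(m;q)$ are the Hilbert series of $\CC[x_1,\ldots,x_d]/\gr I(\mathcal Z)$, where $\mathcal Z$ is the set of lattice points of $mP$ and of its interior, respectively.

For a Laurent polynomial $f=\sum c_vx^v$, let $\ord f$ be its order of vanishing at the identity $e$ of the torus. For a bounded set $K\subseteq\R^d$ and $k\in\Z$, let $F_k(K)$ be the space of Laurent polynomials supported on $K$ with $\ord f\geq k$.

\begin{thrm}[{\cite[Theorem 1.2 and Proposition 3.1]{Cav}}]\label{thm:cavey}
For a full-dimensional lattice polytope $P$, there is an isomorphism of bigraded algebras
\[\HH_P\cong\bigoplus_{m,k\geq0}F_k(mP)/F_{k+1}(mP).\]
Replacing each $mP$ by its interior gives $\widetilde{\HH_P}$.
\end{thrm}

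The reader may take this as the definition of $\HH_P$ and $\widetilde{\HH_P}$. The Hilbert series are the right ones because $\ord f\geq k$ exactly when $\sum c_vp(v)=0$ for all polynomials $p$ of degree less than $k$.

\begin{defn}
For a rational polytope $P$, set
\[\mu(P)=\sup\{\ord(f)/m : m\geq1,\ f\neq0\text{ is supported on }mP\}.\]
\end{defn}

Taking products and powers of polynomials shows that $\mu$ is monotone under inclusion, invariant under rational translation, homogeneous under rational dilation, and superadditive under Minkowski sum. For a lattice polytope, the sequence $\deg_q i_P(m;q)$ is superadditive, so this definition agrees with the one in the introduction.

We write $h_P(u)=\max_{v\in P}\langle u,v\rangle$. We write $\deg_uf$ for the maximum of $\langle u,v\rangle$ over the support of $f$. Both $\ord$ and $-\deg_u$ extend to valuations on the field of rational functions.

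\subsection{Results from algebraic geometry}

The first result is the orbifold Bogomolov--Miyaoka--Yau inequality. See \cite{HK} for applications like ours.

\begin{thrm}[\cite{Miyaoka,KNS,Meg}]\label{thm:bmy}
Let $Y$ be a normal projective surface with quotient singularities, and let $G_p$ be the local fundamental group at a singular point $p$. If $K_Y$ is nef, then
\[K_Y^2\leq3\Bigl(\chi_{\mathrm{top}}(Y)-\sum_p\bigl(1-|G_p|^{-1}\bigr)\Bigr).\]
\end{thrm}

A normal projective variety $Y$ is of \emph{Fano type} if there is an effective $\Q$-divisor $B$ such that $(Y,B)$ is klt and $-(K_Y+B)$ is nef and big.

\begin{thrm}\label{thm:fano}
Let $Y$ be $\Q$-factorial and of Fano type. If the Weil divisors $G_1,G_2$ are linearly independent in $\operatorname{Cl}(Y)_\Q$, then $\bigoplus_{m,k\in\Z}H^0(Y,mG_1+kG_2)$ is finitely generated and Cohen--Macaulay.
\end{thrm}

\begin{proof}
Extend $G_1,G_2$ to a basis of $\operatorname{Cl}(Y)_\Q$ consisting of Weil divisors. By \cite[Theorem 1.1]{GOST}, the resulting Cox ring is finitely generated with log terminal, hence rational, singularities. Our ring is its ring of invariants under a torus. It is therefore finitely generated, and it has rational singularities by \cite{Bou}.
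\end{proof}

\begin{thrm}[{\cite[Theorem 1.2]{Miy}}]\label{thm:canonical}
Let $P$ be a $d$-dimensional lattice polytope. If $\HH_P$ is finitely generated and Cohen--Macaulay, then its canonical module is $\widetilde{\HH_P}$ with $q$-degrees raised by $d$, and $q^d\widetilde{E_P}(t,q)=(-1)^{d+1}E_P(t^{-1},q^{-1})$.
\end{thrm}

\section{An inequality for six valuations}\label{sec:ineq}

Let $a,b$ be the coordinates on $\PP^1\times\PP^1$. For $i\in\{0,1,\infty\}$, let $i^+$ be the successor of $i$ in the cycle $0\to1\to\infty\to0$, and put $A_i=\{a=i\}$ and $B_i=\{b=i\}$. We use the same name for a curve and its strict transforms. For each $i$, make four blowups:
\begin{itemize}
\item blow up $A_i\cap B_{i^+}$ to get a curve $W_i$, and then $W_i\cap A_i$ to get a curve $D_i$;
\item blow up $B_i\cap A_{i^+}$ to get a curve $W_i'$, and then $W_i'\cap B_i$ to get a curve $D_i'$.
\end{itemize}
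Call the resulting surface $S$. The complement of these eighteen curves has coordinate ring
\[\Lambda=\CC\bigl[a^{\pm1},(1-a)^{-1},b^{\pm1},(1-b)^{-1}\bigr].\]
Let $\nu_i$ and $\nu_i'$ be the orders of vanishing along $D_i$ and $D_i'$. Their values on $(a,1-a,b,1-b)$ are
\begin{equation}\label{eq:values}
\begin{aligned}
\nu_0&:(2,0,0,1), &\quad \nu_1&:(0,2,-1,-1), &\quad \nu_\infty&:(-2,-2,1,0),\\
\nu_0'&:(0,1,2,0), & \nu_1'&:(-1,-1,0,2), & \nu_\infty'&:(1,0,-2,-2).
\end{aligned}
\end{equation}
Both of our upper bounds on $\mu$ come from the following statement.

\begin{prop}\label{prop:key}
Let $g\in\Lambda$ be nonzero. If $\alpha\geq-\sum_i\nu_i(g)$ and $\beta\geq-\sum_i\nu_i'(g)$, then
\[\alpha+\beta\geq\sqrt{3/7}\;|\alpha-\beta|.\]
\end{prop}

We first record some intersection numbers on $S$. For $j=i^+$, the curves $W_i',A_j,B_j,W_i$ form a chain with self-intersections $-2,-3,-3,-2$, which we call chain $j$. The three chains are disjoint. The negative of the intersection matrix of a chain has determinant $21$ and inverse
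\[J=\frac1{21}\begin{pmatrix}13&5&2&1\\5&10&4&2\\2&4&10&5\\1&2&5&13\end{pmatrix}.\]
For a divisor $\Gamma$, let $\Gamma^*$ be the projection of its numerical class to the orthogonal complement of the twelve chain curves. Let $\mathbf n_j(\Gamma)\in\Z^4$ list the intersection numbers of $\Gamma$ with chain $j$. Then $\Gamma^*$ is obtained from $\Gamma$ by adding the curves of chain $j$ with coefficients $J\mathbf n_j(\Gamma)$, and
\begin{equation}\label{eq:proj}
\Gamma_1^*\cdot\Gamma_2^*=\Gamma_1\cdot\Gamma_2+\sum_j\mathbf n_j(\Gamma_1)^{\mathsf T}J\,\mathbf n_j(\Gamma_2).
\end{equation}

\begin{lemma}\label{lem:nonneg}
Every irreducible curve $\Gamma\subseteq S$ satisfies $(\Gamma^*)^2\geq0$.
\end{lemma}

\begin{proof}
The tricanonical form $(da\wedge db)^{\otimes3}/\bigl(a(1-a)b(1-b)\bigr)^2$ has order $-2$ along each $A_i$ and $B_i$. Its order is $-2-2+3=-1$ along $W_i$ and $W_i'$, and $-2-1+3=0$ along $D_i$ and $D_i'$. Thus
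\begin{equation}\label{eq:K}
-3K_S\sim\sum_i(2A_i+2B_i+W_i+W_i').
\end{equation}
Suppose that $(\Gamma^*)^2<0$. Then $\Gamma$ is not a chain curve, so $\Gamma^2<0$ by \eqref{eq:proj} and $K_S\cdot\Gamma\leq0$ by \eqref{eq:K}. By adjunction, $\Gamma$ is a smooth rational curve and $(\Gamma^2,K_S\cdot\Gamma)$ is $(-1,-1)$ or $(-2,0)$.

In the first case, \eqref{eq:K} leaves two options, counted with multiplicity. Either $\Gamma$ meets the middle curves of the chains once and the end curves once, or it meets the end curves three times. The entries of $J$ are positive, so the sum in \eqref{eq:proj} is at least $(10+13)/21$ or $3\cdot13/21$. This gives $(\Gamma^*)^2>0$, a contradiction.

In the second case, $\Gamma$ is disjoint from the chains. Contract $\Gamma$ and the three chains. We obtain a projective surface $Y$ with cyclic quotient singularities of orders $2,21,21,21$, and $3K_Y\sim0$ by \eqref{eq:K}. Since $\chi_{\mathrm{top}}(S)=16$ and thirteen curves were contracted, $\chi_{\mathrm{top}}(Y)=3$. Theorem \ref{thm:bmy} gives
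\[0\leq3-\frac12-3\cdot\frac{20}{21}=-\frac5{14},\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The six curves $D_i,D_i'$ are disjoint $(-1)$-curves. The curve $D_i$ meets the second curve of chain $i$ and the fourth curve of chain $i^+$. The curve $D_i'$ meets the third curve of chain $i$ and the first curve of chain $i^+$. For all $i$ and $j$, equation \eqref{eq:proj} gives
\[D_i^*\cdot D_j^*=(D_i')^*\cdot(D_j')^*=\frac2{21},\qquad D_i^*\cdot(D_j')^*=\frac5{21}.\]
By the Hodge index theorem, the three classes $D_i^*$ equal a single class $\delta$, and the three classes $(D_i')^*$ equal a single class $\delta'$. The same theorem shows that the cone
\[\mathcal C=\{\gamma:\gamma^2\geq0,\ \gamma\cdot(\delta+\delta')\geq0\}\]
is convex. Both $\delta$ and $\delta'$ are non-negative combinations of our eighteen curves. If $\Gamma$ is any other irreducible curve, then $\Gamma^*\cdot(\delta+\delta')=\Gamma\cdot(\delta+\delta')\geq0$, and so $\Gamma^*\in\mathcal C$ by Lemma \ref{lem:nonneg}.

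Since $\sqrt{3/7}<1$, the desired inequality persists when $\alpha$ or $\beta$ increases. We may therefore take $\alpha=-\sum\nu_i(g)$ and $\beta=-\sum\nu_i'(g)$. Let $\Gamma$ be the part of $\dv(g)$ that remains after removing the eighteen curves. It is effective because $g\in\Lambda$. Projecting the relation $\dv(g)\sim0$ gives $\alpha\delta+\beta\delta'=\Gamma^*\in\mathcal C$. The two inequalities defining $\mathcal C$ now read
\[\frac{7(\alpha+\beta)^2-3(\alpha-\beta)^2}{42}\geq0\quad\text{and}\quad\frac{\alpha+\beta}3\geq0.\qedhere\]
\end{proof}

\begin{remark}
Contracting the three chains gives a log Enriques surface of Picard rank two. Its canonical cover is birational to the K3 surface of Picard rank $20$ and discriminant $3$. Quotients of this K3 surface are studied in \cite{OZ,Wang}. Our choice of chains was suggested by Vinberg's description of its automorphism group \cite{Vin}.
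\end{remark}

\section{Irrational graded Ehrhart series}\label{sec:irrational}

We begin by reducing Theorems \ref{thm:hexagon} and \ref{thm:zonotope} to the computation of $\mu$.

\begin{lemma}\label{lem:dfinite}
Let $P$ be a full-dimensional lattice polytope. If $\mu(P)$ is an irrational algebraic number, then neither $E_P(t,q)$ nor $\widetilde{E_P}(t,q)$ is $D$-finite.
\end{lemma}

\begin{proof}
Suppose that $E_P$ satisfies a linear differential equation with leading coefficient $c(t,q)\neq0$. Choose an integer $q_0\geq2$ with $c(t,q_0)\neq0$. The coefficients of $i_P(m;q)$ are non-negative integers whose sum grows polynomially in $m$. Hence $i_P(m;q_0)^{1/m}\to q_0^{\mu(P)}$, and $E_P(t,q_0)$ has radius of convergence $q_0^{-\mu(P)}$. This series has a singularity on its circle of convergence, and that singularity is a root of $c(t,q_0)$. Thus $q_0^{-\mu(P)}$ is algebraic, contradicting the Gelfond--Schneider theorem.

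If $m_0P$ has an interior lattice point, then the interior of $mP$ contains a lattice translate of $(m-m_0)P$ for $m\geq m_0$. So $\deg_q\widetilde{i_P}(m;q)/m\to\mu(P)$, and the same argument applies to $\widetilde{E_P}$.
\end{proof}

\subsection{The hexagon}

The triangle $\Delta$ has area $7/2$ and outer normals
\[n_0=(-3,-1),\qquad n_1=(2,3),\qquad n_\infty=(1,-2).\]
We have $\sum_ih_\Delta(n_i)=7$ and $\sum_ih_\Delta(-n_i)=14$. The hexagon $H$ is cut out by the inequalities $|\langle n_i,v\rangle|\leq7$. Recall that $r_0=(\sqrt{21}-3)/6$.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item We have $7h_U(u)\leq3h_H(u)$, with equality if and only if $u$ is a multiple of some $n_i$.
\item For every rational $r>r_0$, there are $m\geq1$ and a nonzero Laurent polynomial $f$ supported on $m(\Delta+rH)$ with $\ord f\geq(3+6r)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $v$ of $U$, the numbers $|\langle n_i,v\rangle|$ are $1,2,3$ in some order. Thus the vertices of $\frac73U$ lie in the relative interiors of the edges of $H$, one on each edge. This proves (1).

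The area of $s\Delta+s'(-\Delta)$ is $s^2+4ss'+s'^2$ times that of $\Delta$. Hence $m(\Delta+rH)$ contains $\frac72(1+6r+6r^2)m^2+O(m)$ lattice points. The required vanishing imposes $\frac12(3+6r)^2m^2+O(m)$ linear conditions. The difference of the leading coefficients is $3r^2+3r-1$, which is positive for $r>r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hexagon}]
The polynomial $(x-1)(y-1)(x-y)/(xy)$ shows that $\mu(U)\geq3$, so $\mu(H)\geq7$ by Lemma \ref{lem:blocks}(1). For rational $r\in(r_0,1)$, Lemma \ref{lem:blocks}(2) gives
\[\mu(P)\geq\mu(\Delta+rH)+(1-r)\mu(H)\geq3+6r+7(1-r)=10-r.\]
Thus $\mu(P)\geq10-r_0=(63-\sqrt{21})/6$.

For the upper bound, let $f\neq0$ be supported on $mP$ and have order $k$. Substitute
\[x=\frac{a(1-b)}{b(1-a)},\qquad y=\frac{1-b}{1-a}.\]
These are units of $\Lambda$ with $(x-1)/(y-1)=1/b$ and $x/y=a/b$. In particular, they are algebraically independent. Since $f$ lies in the ideal $(x-1,y-1)^k$, the function $g=f/(y-1)^k$ is a nonzero element of $\Lambda$.

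By \eqref{eq:values}, the values of $\nu_i$ and $\nu_i'$ on $(x,y)$ are $-n_i$ and $n_i$. It follows that the values of $\nu_0,\nu_1,\nu_\infty$ on $y-1$ are $0,-3,0$, while those of $\nu_0',\nu_1',\nu_\infty'$ are $-1,0,-2$. As $P=2\Delta+(-\Delta)$, we obtain
\begin{align*}
-\sum_i\nu_i(g)&\leq m\sum_ih_P(n_i)-3k=28m-3k,\\
-\sum_i\nu_i'(g)&\leq m\sum_ih_P(-n_i)-3k=35m-3k.
\end{align*}
Proposition \ref{prop:key} gives $63m-6k\geq\sqrt{21}\,m$. This is the required upper bound, and Lemma \ref{lem:dfinite} completes the proof.
\end{proof}

\begin{remark}
There are also smooth counterexamples. For $r\leq\frac13$, our lower bound uses only the polygon $\Delta+\frac13H+\frac{14}9U$, which contains no vertex of $P$ by Lemma \ref{lem:blocks}(1). Small rational truncations of the corners of $P$ therefore leave $\mu$ unchanged. We can choose them so that the normal fan is unimodular, and then dilate to get a lattice polygon.
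\end{remark}

\subsection{An upper bound in dimension three}

For the next two subsections, the lattice is $M$. Define
\begin{align*}
w_0&=\tfrac12(-3,1,3), & w_1&=(1,2,2), & w_\infty&=\tfrac12(1,-5,5),\\
w_0'&=\tfrac12(3,-1,3), & w_1'&=(-1,-2,2), & w_\infty'&=\tfrac12(-1,5,5).
\end{align*}

\begin{prop}\label{prop:upper}
Let $P\subseteq\R^3$ be a rational polytope with $P=-P$. Put $\lambda=\sum_ih_P(w_i)$ and $\lambda'=\sum_ih_P(w_i')$. Then
\[6\mu(P)\leq\lambda+\lambda'-\sqrt{3/7}\;|\lambda-\lambda'|.\]
\end{prop}

We will restrict to a general member of a family of surfaces through $e$. The family comes from a forgetful map $M_{0,6}\to M_{0,4}$. For the relation between these moduli spaces and blown-up toric varieties, see \cite{CT}.

\begin{proof}
The vectors
\[\varepsilon_1=\tfrac12(-1,1,1),\quad\varepsilon_2=\tfrac12(-1,-1,-1),\quad\varepsilon_3=\tfrac12(1,-1,1),\quad\varepsilon_4=\tfrac12(1,1,-1)\]
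sum to zero and pair integrally with $M$. For distinct $c_1,\ldots,c_4\in\CC^*$, let $\Omega=(\PP^1\setminus\{c_1,\ldots,c_4\})^2$, with coordinates $\xi,\eta$. Define a homomorphism from $\CC[M]$ to the ring of regular functions on $\Omega$ by
\[\varphi(x^v)=\prod_{j=1}^4\Bigl(\frac{\xi-c_j}{\eta-c_j}\Bigr)^{\langle\varepsilon_j,v\rangle}.\]
Let $f\neq0$ be supported on $mP$ and have order $k$. At $(\xi,\eta)=(0,\infty)$, the function $\varphi(x^v)$ takes the value $\prod_jc_j^{\langle\varepsilon_j,v\rangle}$, and distinct $v$ give distinct monomials in the $c_j$. We can therefore choose the $c_j$ so that $\varphi(f)\neq0$.

Put $y=x^{(1,1,0)}$. Then
\[\varphi(y-1)=\frac{(c_4-c_2)(\xi-\eta)}{(\xi-c_2)(\eta-c_4)}\]
generates the ideal of the diagonal of $\Omega$. Every $\varphi(x^v)$ equals $1$ on the diagonal, so $g_1=\varphi(f)/\varphi(y-1)^k$ is regular on $\Omega$. Let $g(\xi,\eta)=g_1(\xi,\eta)g_1(\eta,\xi)$.

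We now view $g$ as an element of $\Lambda$. The four functions
\[L_j=\frac{(\xi-c_j)(\eta-c_j)}{\prod_{l\neq j}(c_j-c_l)}\]
sum to zero by Lagrange interpolation, and they span $\langle1,\xi+\eta,\xi\eta\rangle$. They identify $\operatorname{Sym}^2\PP^1$ with the plane $\sum L_j=0$ in $\PP^3$. The symmetric function $g$ is regular on the complement of the lines $L_j=0$, so it is a polynomial in the ratios $L_j/L_l$. Define coordinates $a,b$ on this plane by
\[(L_1:L_2:L_3:L_4)=(a:1-a:-b:b-1).\]
Then $g$ is a nonzero element of $\Lambda$.

Let $\nu$ be one of our six valuations, extended to $\CC(\xi,\eta)$. After subtracting its minimum entry, the vector of $\nu$ in \eqref{eq:values} has two positive entries $s,s'$, say in positions $j,l$, and two zero entries. The center of $\nu$ on $\PP^1\times\PP^1$ is then $(c_j,c_l)$ or $(c_l,c_j)$. In the first case $\nu(\xi-c_j)=s$ and $\nu(\eta-c_l)=s'$, and the other six linear factors have value zero. Hence
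\[\nu(\varphi(x^v))=\langle w,v\rangle,\quad\text{where } w=s\varepsilon_j-s'\varepsilon_l.\]
Exchanging $\xi$ and $\eta$ gives the second case and changes the sign of $w$. Up to sign, the vectors $w$ for $\nu_i$ and $\nu_i'$ are
\begin{align*}
2\varepsilon_1-\varepsilon_4&=w_0, & \varepsilon_1-3\varepsilon_2&=w_1, & 3\varepsilon_3-2\varepsilon_4&=w_\infty,\\
2\varepsilon_3-\varepsilon_2&=w_0', & \varepsilon_3-3\varepsilon_4&=w_1', & 3\varepsilon_1-2\varepsilon_2&=w_\infty'.
\end{align*}
In each row, the numbers $|\langle w,(1,1,0)\rangle|$ are $1,3,2$. They are nonzero, so $\nu(\varphi(y-1))=\min\{0,\nu(\varphi(y))\}$. Adding the contributions of the two factors of $g$ and using $P=-P$, we get
\[-\nu(g)\leq2m\,h_P(w)-k\,|\langle w,(1,1,0)\rangle|.\]
Now apply Proposition \ref{prop:key} with $\alpha=2m\lambda-6k$ and $\beta=2m\lambda'-6k$.
\end{proof}

\subsection{The zonotopes}

The support function of $Z_N$ is $h_1+Nh_2+N^2h_3$, where
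\begin{align*}
h_1(u)&=14|2u_1-u_3|+|5u_1+u_2|+2|u_1+3u_2|,\\
h_2(u)&=2\max\{|8u_1+3u_2|,7|u_3|\}+2\max\{|5u_1-6u_2|,7|u_3|\},\\
h_3(u)&=3\bigl(|5u_1+u_2|+|4u_1-2u_2|+|u_1+3u_2|\bigr).
\end{align*}
To bound $\mu(Z_N)$ from below, we pull back the polynomials of Lemma \ref{lem:blocks}(2) and multiply them by binomials.

The map $(v_1,v_2)\mapsto(2v_1+v_2,v_2)$ identifies $\Z^2$ with $M_0=\{(i,j)\in\Z^2:i+j\text{ is even}\}$. It sends $6\Delta$ to a lattice translate of
\[T=\operatorname{conv}\{(-31,-9),(-1,-3),(-25,9)\}.\]
It sends $H$ and $U$ to polygons $H'$ and $U'$ with support functions
\[h_{H'}(u_1,u_2)=\tfrac16h_3(u),\qquad h_{U'}(u_1,u_2)=\tfrac12\bigl(|2u_1|+|u_1+u_2|+|u_1-u_2|\bigr).\]
Fix a rational number $r\in(r_0,\frac13]$ and put
\[k=18+36r\leq30,\qquad \ell=\tfrac{28}3-14r\in(0,6).\]
Write $m_{ij}=\max\{|u_i|,|u_j|\}$ and
\[\tau(u)=\tfrac12\bigl(|u_1+u_3|-|u_1-u_3|,\ |u_2+u_3|-|u_2-u_3|\bigr).\]
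Finally, define the even, positively homogeneous functions
\begin{align*}
\psi_1(u)&=h_{T+6rH'}(\tau(u))+k(m_{13}-|u_3|)+\ell\,h_{U'}(u_1,u_2),\\
\psi_2(u)&=16m_{13}+6m_{23}+6m_{12},\\
\psi_3(u)&=14h_{U'}(u_1,u_2).
\end{align*}

\begin{lemma}\label{lem:construct}
There are $m\geq1$ and a nonzero $G\in\CC[M]$ such that
\[\ord G\geq m(42N^2+56N+46-6r)\]
and $\deg_uG\leq m(\psi_1+N\psi_2+N^2\psi_3)(u)$ for all $u\in\R^3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:blocks}(2), there is a nonzero $f\in\CC[M_0]$ supported on $m(T+6rH')$ with $\ord f\geq km$. Replacing $f$ by a power, we may assume that $m$, $km$ and $\ell m$ are even integers.

For $v\in M$, put $[v]=x^{v/2}-x^{-v/2}\in\CC[\frac12\Z^3]$. We have $\ord[v]=1$, $\deg_u[v]=\frac12|\langle u,v\rangle|$ and $[v]^2\in\CC[M]$. Put
\[b_{13}=[1,0,1][1,0,-1],\qquad b_{23}=[0,1,1][0,1,-1],\qquad b_{12}=[1,1,0][1,-1,0],\]
so that $\deg_ub_{ij}=m_{ij}$. Define a homomorphism $\sigma$ from $\CC[M_0]$ to the fraction field of $\CC[M]$ by
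\[\sigma(x^{(i,j)})=\Bigl(\frac{[1,0,1]}{[1,0,-1]}\Bigr)^i\Bigl(\frac{[0,1,1]}{[0,1,-1]}\Bigr)^j.\]
The two fractions are algebraically independent, so $\sigma(f)\neq0$. They have order zero, and their $u$-degrees are the coordinates of $\tau(u)$. Hence
\[\ord\sigma(f)\geq0\quad\text{and}\quad\deg_u\sigma(f)\leq m\,h_{T+6rH'}(\tau(u)).\]
We take
\[G=\frac{\sigma(f)}{[0,0,2]^{km}}\;b_{13}^{(k+16N)m}\;b_{23}^{6Nm}\;b_{12}^{6Nm}\;\bigl([2,0,0]\,b_{12}\bigr)^{(\ell+14N^2)m}.\]
Adding the degrees of the factors gives the bound on $\deg_uG$. Adding their orders gives the bound on $\ord G$, since $k+3\ell=46-6r$.

It remains to show that $G\in\CC[M]$. Direct expansion gives
\[\sigma(x^{(2,0)})-1=\frac{[2,0,0][0,0,2]}{[1,0,-1]^2},\qquad\sigma(x^{(1,1)})-1=\frac{[1,1,0][0,0,2]}{[1,0,-1][0,1,-1]}.\]
The polynomial $f$ lies in $(x^{(2,0)}-1,x^{(1,1)}-1)^{km}$, so $[0,0,2]^{km}$ divides $\sigma(f)$ in the ring $\CC[\frac12\Z^3][(b_{13}b_{23})^{-1}]$. The exponents $(i,j)$ of $f$ satisfy $|i|\leq41m$ and $|j|\leq15m$, so the powers of $b_{13}$ and $b_{23}$ in $G$ clear the denominator of $\sigma(f)$. Since $[0,0,2]$ is coprime to $b_{13}b_{23}$, we get $G\in\CC[\frac12\Z^3]$. All exponents of binomials in the definition of $G$ are even, so $G$ also lies in the fraction field of $\CC[M]$. Therefore $G\in\CC[M]$.
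\end{proof}

At each of the six vectors $w_i,w_i'$ we have $u_3=m_{12}=m_{13}=m_{23}$ and $\tau(u)=(u_1,u_2)$, as well as $h_{H'}=7$ and $h_{U'}=3$. The other values that we need are
\begin{equation}\label{eq:table}
\begin{array}{c|rrr|rrr}
 &w_0&w_1&w_\infty&w_0'&w_1'&w_\infty'\\\hline
h_T\circ\tau&42&-7&7&0&49&35\\
h_1&70&21&35&28&77&63\\
h_2&42&56&70&42&56&70\\
h_3&42&42&42&42&42&42
\end{array}
\end{equation}

\begin{lemma}\label{lem:contain}
If $N\geq12800$, then every facet normal $u$ of $Z_N$ satisfies
\[(\psi_1+N\psi_2+N^2\psi_3)(u)\leq h_{Z_N}(u).\]
\end{lemma}

\begin{proof}
Put $d_j=h_j-\psi_j$. We must show that $d_1+Nd_2+N^2d_3$ is non-negative at $u$. We begin with three observations.

First, by Lemma \ref{lem:blocks}(1), we have $d_3\geq0$, with equality exactly when $(u_1,u_2)$ is a multiple of $(1,2)$, $(1,-5)$ or $(3,-1)$.

Second, we evaluate $d_2$ where $d_3$ vanishes. With $z=|u_3|$, we find
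\[d_2(u)=\begin{cases}
6z&\text{if }(u_1,u_2)=(0,0),\\
8\max\{2,z\}-2\max\{1,z\}-12&\text{if }(u_1,u_2)=\pm(1,2),\\
8\max\{5,z\}-2\max\{1,z\}-30&\text{if }(u_1,u_2)=\pm(1,-5),\\
12\max\{3,z\}-6\max\{1,z\}-18&\text{if }(u_1,u_2)=\pm(3,-1).
\end{cases}\]
These expressions are non-negative and vanish only at $z=0,2,5,3$, respectively. So if $d_3(u)=0$, then $d_2(u)\geq0$, with equality exactly on the six lines spanned by the $w_i$ and $w_i'$.

Third, $d_1$ vanishes on these six lines. Indeed, at each $w_i$ and $w_i'$ we have
\[\psi_1=h_T\circ\tau+42r+3\ell=h_T\circ\tau+28,\]
which equals $h_1$ by \eqref{eq:table}.

The eight generators of $Z_N$ are multiples of integer vectors with entries of absolute value at most $8$. After scaling, a facet normal $u$ is the cross product of two of these vectors, so $u\in\Z^3$ and $\|u\|_\infty\leq128$. Then $d_2(u)$ and $d_3(u)$ are integers. Since $\|\tau(u)\|_\infty\leq\|u\|_\infty$, we also have
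\begin{align*}
d_1(u)&\geq-\psi_1(u)\geq-(40+16+30+12)\cdot128>-12800,\\
d_2(u)&\geq-\psi_2(u)\geq-28\cdot128=-3584.
\end{align*}
If $d_3(u)\geq1$, our sum is at least $N^2-3584N-12800>0$. If $d_3(u)=0$ and $d_2(u)\geq1$, it is at least $N-12800\geq0$. Otherwise all three terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zonotope}]
By \eqref{eq:table}, the numbers in Proposition \ref{prop:upper} are $\lambda=126N^2+168N+126$ and $\lambda'=\lambda+42$. Hence
\[\mu(Z_N)\leq42N^2+56N+49-\sqrt{21}.\]
By Lemma \ref{lem:contain}, the polynomial $G$ of Lemma \ref{lem:construct} is supported on $mZ_N$. Thus $\mu(Z_N)\geq42N^2+56N+46-6r$. As $r$ decreases to $r_0$, this converges to the upper bound. Lemma \ref{lem:dfinite} completes the proof.
\end{proof}

\section{Harmonic algebras of planar zonotopes}\label{sec:planar}

Let $Z\subseteq\R^2$ be a centrally symmetric lattice polygon, so that $Z=c-Z$ for some $c\in\Z^2$. Consider the extended Rees algebra
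\[R=\bigoplus_{m\geq0,\ k\in\Z}F_k(mZ)\,z^ms^{-k}\subseteq\CC[x_1^{\pm1},x_2^{\pm1},z,s^{\pm1}].\]
Theorem \ref{thm:cavey} says that $\HH_Z\cong R/sR$. The involution
\[\iota:\quad x^v\mapsto x^{-v},\qquad z\mapsto x^cz,\qquad s\mapsto-s\]
preserves $R$. Let $R^+$ and $R^-$ be its eigenspaces with eigenvalues $1$ and $-1$.

\begin{lemma}\label{lem:invariant}
We have $\HH_Z\cong R^+/s^2R^+$.
\end{lemma}

\begin{proof}
Inversion acts by $-1$ on the tangent space at $e$. For $f\in F_k(mZ)$, the polynomial $x^{mc}f(x^{-1})$ is therefore congruent to $(-1)^kf$ modulo $F_{k+1}(mZ)$. So $\iota$ acts trivially on $R/sR$, and $R^-\subseteq sR$. As $\iota(s)=-s$, it follows that $R^-=sR^+$. Thus $R=R^+\oplus sR^+$ and $sR=s^2R^+\oplus sR^+$.
\end{proof}

Let $X$ be the blowup at $e$ of the toric surface of $Z$, with exceptional curve $E$. Let $D_n$ be the boundary divisor corresponding to a primitive outer normal $n$ of $Z$, and put $L=\sum_nh_Z(n)D_n$. This divisor is nef and big. The space $H^0(X,mL-kE)$ equals $F_k(mZ)$ for $m\geq0$ and is zero for $m<0$.

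Inversion extends to an involution of $X$ that exchanges $D_n$ and $D_{-n}$. Its fixed locus consists of $E$ and the three points of order two in the torus. Let $\pi:X\to Y$ be the quotient. The surface $Y$ is projective and $\Q$-factorial.

\begin{lemma}\label{lem:fano}
The surface $Y$ is of Fano type.
\end{lemma}

\begin{proof}
Put $D=\sum_nD_n$. The blowup formula gives $K_X\sim-D+E$, and the ramification formula gives $K_X=\pi^*K_Y+E$. Hence $\pi^*K_Y\sim-D$.

The $\Q$-divisor $L_0=\sum_nh_{Z-c/2}(n)D_n$ is invariant, has positive coefficients, and is $\Q$-linearly equivalent to $L$. For small rational $\epsilon>0$, the coefficients of $D-\epsilon L_0$ lie in $(0,1)$, and $D-\epsilon L_0=\pi^*B$ for an effective $\Q$-divisor $B$. Since $-\pi^*(K_Y+B)\sim_\Q\epsilon L$, the divisor $-(K_Y+B)$ is nef and big.

Near $\pi(E)$, the surface $Y$ is smooth and $B$ is zero. Away from $E$, the map $\pi$ is \'etale in codimension one, and $(X,D-\epsilon L_0)$ is an open subset of a toric pair with coefficients less than one. Such a pair is klt, so $(Y,B)$ is klt by \cite[Proposition 5.20]{KM}.
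\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Inversion sends $L$ to $L+\dv(x^c)$. The divisors
\[L+\dv(1+x^c)\quad\text{and}\quad\dv(x_1-x_1^{-1})-E\]
on $X$ are therefore invariant, and neither involves $E$. Since $E$ is the only ramification divisor, they are the pullbacks of Weil divisors $G_1$ and $G_2$ on $Y$. The classes of $G_1$ and $G_2$ are linearly independent because those of $L$ and $E$ are.

The elements $(1+x^c)z$ and $(x_1-x_1^{-1})s^{-1}$ are fixed by $\iota$. Every element of $R$ of bidegree $(m,k)$ has the form
\[g\cdot\bigl((1+x^c)z\bigr)^m\bigl((x_1-x_1^{-1})s^{-1}\bigr)^k\]
for a rational function $g$ on $X$. A nonzero expression of this form lies in $R$ exactly when $\dv(g)+\pi^*(mG_1+kG_2)\geq0$. It is fixed by $\iota$ exactly when $g$ comes from $Y$. Thus
\[R^+\cong\bigoplus_{m,k\in\Z}H^0(Y,mG_1+kG_2).\]
By Lemma \ref{lem:fano} and Theorem \ref{thm:fano}, $R^+$ is a finitely generated Cohen--Macaulay domain. By Lemma \ref{lem:invariant}, $\HH_Z$ is its quotient by a nonzerodivisor, and so it is finitely generated and Cohen--Macaulay.

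The Hilbert--Serre theorem, applied to $\HH_Z$ and its ideal $\widetilde{\HH_Z}$, gives rational series of the conjectured form. The remaining claims follow from Theorem \ref{thm:canonical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is proved in \cite{RR} for $d=1$. For $d=2$ it is Theorem \ref{thm:planar}, as no two-dimensional zonotope is a simplex. The product formula $i_{P\times[0,1]}(m;q)=(1+q+\cdots+q^m)\,i_P(m;q)$ of \cite[Section 1.2]{RR} shows that $\mu(P\times[0,1])=\mu(P)+1$. Parts (2) and (3) follow by applying Lemma \ref{lem:dfinite} to the products of cubes with the polytopes of Theorems \ref{thm:zonotope} and \ref{thm:hexagon}.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{A formula for planar zonotopes}

Theorem \ref{thm:planar} does not give a formula for $E_Z(t,q)$. Crowley and Partida \cite[Section 7.2]{CP} ask whether the graded Ehrhart theory of a zonotope is determined by its arithmetic matroid. It is not.

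\begin{example}
Let $Z$ be generated by $(1,0)$ and $(1,5)$, and let $Z'$ be generated by $(1,0)$ and $(2,5)$. Both pairs consist of primitive vectors and have determinant $5$, so the arithmetic matroids agree. The polynomial $x(y-1)^5$ is supported on $Z$, so $\deg_q i_Z(1;q)\geq5$. The lattice points of $Z'$ are $(0,0)$, $(3,5)$, and three points on each of the lines $x=1$ and $x=2$. Any seven of them lie on at most four lines that miss the eighth, so $\deg_q i_{Z'}(1;q)\leq4$.
\end{example}

\begin{question}
How can the degrees of the generators of $\HH_Z$ be read from a planar zonotope $Z$?
\end{question}

\subsection{Triangles}

Our results do not decide whether $E_P(t,q)$ is rational for every lattice triangle. In that case the blown-up toric surface has Picard rank two. If it contains a curve of negative self-intersection other than the exceptional curve, then $\mu(P)$ is rational. Otherwise $\mu(P)=\sqrt{2\operatorname{area}(P)}$.

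\begin{question}
Is there a lattice triangle whose graded Ehrhart series is not rational?
\end{question}

\begin{thebibliography}{GOST15}

\bibitem[Bou87]{Bou} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[CLTU23]{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. 800 (2023), 1--44.

\bibitem[CT15]{CT} A.-M. Castravet and J. Tevelev, \emph{$\overline M_{0,n}$ is not a Mori dream space}, Duke Math. J. 164 (2015), 1641--1667.

\bibitem[Cav26]{Cav} I. Cavey, \emph{Graded Ehrhart theory and toric geometry}, Proc. Amer. Math. Soc. 154 (2026), 1859--1866.

\bibitem[CP26]{CP} C. Crowley and E. Partida, \emph{Graded Ehrhart theory of unimodular zonotopes}, arXiv:2603.07873.

\bibitem[Cut86]{Cut} S. D. Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986), 149--156.

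\bibitem[GOST15]{GOST} Y. Gongyo, S. Okawa, A. Sannai and S. Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015), 159--182.

\bibitem[HK11]{HK} D. Hwang and J. Keum, \emph{The maximum number of singular points on rational homology projective planes}, J. Algebraic Geom. 20 (2011), 495--523.

\bibitem[KNS89]{KNS} R. Kobayashi, S. Nakamura and F. Sakai, \emph{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A 65 (1989), 238--241.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KMT26]{KMT} M. Konoike, S. Miyashita and K. Tani, \emph{Graded Ehrhart theory for type $A$ alcoved polytopes}, arXiv:2611.35674.

\bibitem[LU26]{LU} A. Laface and L. Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.

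\bibitem[LM26]{LM} N. Libman and W. Miller, \emph{Graded Ehrhart theory for hypersimplices}, arXiv:2608.27438.

\bibitem[Meg99]{Meg} G. Megyesi, \emph{Generalisation of the Bogomolov--Miyaoka--Yau inequality to singular surfaces}, Proc. London Math. Soc. 78 (1999), 241--282.

\bibitem[Miy84]{Miyaoka} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem[Miy26]{Miy} S. Miyashita, \emph{Canonical modules of harmonic algebras}, arXiv:2612.15115.

\bibitem[OZ99]{OZ} K. Oguiso and D.-Q. Zhang, \emph{On the complete classification of extremal log Enriques surfaces}, Math. Z. 231 (1999), 23--50.

\bibitem[RR24]{RR} V. Reiner and B. Rhoades, \emph{Harmonics and graded Ehrhart theory}, J. Comb. Algebra (2026), arXiv:2407.06511.

\bibitem[Vin83]{Vin} E. B. Vinberg, \emph{The two most algebraic K3 surfaces}, Math. Ann. 265 (1983), 1--21.

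\bibitem[Wan10]{Wang} F. Wang, \emph{The classification of log Enriques surfaces of rank 18}, arXiv:1008.2488.

\end{thebibliography}

\end{document}
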